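\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{mdframed}
\newmdtheoremenv[linecolor=gray!40,backgroundcolor=blue!4]{theorem}{Theorem}[section]
\newmdtheoremenv[linecolor=gray!40,backgroundcolor=blue!4]{corollary}[theorem]{Corollary}
\newmdtheoremenv[linecolor=gray!40,backgroundcolor=gray!9]{proposition}[theorem]{Proposition}
\newmdtheoremenv[linecolor=gray!40,backgroundcolor=gray!9]{lemma}[theorem]{Lemma}
\newmdtheoremenv[linecolor=gray!40,backgroundcolor=gray!9]{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\1}{\mathbf 1}
\newcommand{\cc}{\mathsf c}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}

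\begin{document}
\title[ORRW on cylinders]{Once-Reinforced Random Walks on cylinders: transience at intermediate reinforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the once-reinforced random walk (ORRW) can be transient on a cylinder $\Z\times\Gamma$. For every large enough reinforcement $\delta$ we construct a finite graph $\Gamma$, with parallel edges, for which this happens almost surely.

We also prove that ORRW is recurrent on every cylinder when $\delta\ge C|\Gamma|^{8}$, and on the ladder of width $d$ when $\delta\ge Cd^{6}$. The best previous exponent was $40$ in both cases. It follows that recurrence is not monotone in the reinforcement.
\end{abstract}
\maketitle

\section{Introduction}
The Once-Reinforced Random Walk (ORRW) goes back to a 1990 paper of Davis \cite{Dav90}. All edges of a graph start with weight $1$, and an edge has weight $1+\delta$ from its first crossing onwards. The walker picks an incident edge with probability proportional to its weight. The model is a relative of the linearly reinforced walk, whose phases are now largely understood \cite{ACK14,ST15,DST15}. That theory rests on a representation as a mixture of Markov chains, which ORRW does not have.

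On trees the picture is nearly complete. Durrett, Kesten and Limic \cite{DKL02} obtained transience on regular trees, Kious and Sidoravicius \cite{KS18} found trees with a phase transition, and the critical parameter of a general tree was computed in \cite{CKS20}. There, increasing $\delta$ moves the walk from transience to recurrence.

Progress on lattices is recent. Collevecchio and Tarr\`es \cite{CT25} wrote ORRW as a change of measure of simple random walk, with a density given by the time spent next to uncrossed edges. They deduced bounds on the range, and transience on non-amenable graphs for small $\delta$. Bou-Rabee and Peres \cite{BP26} showed that the range exponent on $\Z^d$ is at least $d/(d+1)$. Elboim and Kozma \cite{EK26} proved transience for $d\ge6$ and small $\delta$.

Cylinders $\Z\times\Gamma$, with $\Gamma$ finite, were the first graphs with cycles to be studied. Sellke \cite{Sel06}, in a paper written in 1994, proved recurrence on $\Z\times\{1,\dots,d\}$ for $\delta<1/(d-2)$. The case $d=2$ was completed, for negative reinforcement, in \cite{HLSX21}. Following a strategy of Vervoort \cite{Ver02}, Kious, Schapira and Singh \cite{KSS21} proved recurrence on $\Z\times\Gamma$ for $\delta\ge C|\Gamma|^{40}$. They single out the obstacle as a

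\noindent ``possible drift pushing the walk toward infinity, which can in principle happen in the presence of loops in the graph.''

\noindent After reviewing these results on ladders, Elboim and Kozma write:

\noindent ``The problem is still open for intermediate reinforcement.''

In Section~\ref{su:res} we state that such a drift does occur on some cylinders, so the gap between small and large reinforcement cannot be closed in general. We also narrow the gap on every cylinder. Section~\ref{su:volt} describes the method, which starts from the change of measure of \cite{CT25}.

\subsection{Once-Reinforced Random Walks on Cylinders}\label{su:res}
Graphs are connected, locally finite and without loops. They may have parallel edges, each of which is reinforced separately. Let $\delta>0$ and $a:=1/(1+\delta)$. We work in continuous time. The process $\X=(X_t)_{t\ge0}$ crosses each incident edge at rate $a$ if the edge has never been crossed, and at rate $1$ otherwise. It is \emph{recurrent} if it visits every vertex infinitely often, and \emph{transient} if it visits every vertex finitely often.

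In the Cartesian product $\Z\times\Gamma$, \emph{level} $x$ is $\{x\}\times\Gamma$, and \emph{cut} $x$ is the set of edges between levels $x$ and $x+1$. The walk starts in level $0$.

\begin{theorem}\label{th:main}
For every large enough $\delta$ there is a finite graph $\Gamma$, with parallel edges and at most $\delta$ vertices, such that ORRW with reinforcement $\delta$ on $\Z\times\Gamma$ is almost surely transient.
\end{theorem}

Our second result holds with or without parallel edges.

\begin{theorem}\label{th:rec}
There is an absolute constant $C$ with the following property. Let $\Gamma$ have $v\ge2$ vertices and $\mathfrak e$ pairs of adjacent vertices. If $\delta\ge C\mathfrak e^2v^4$, then ORRW on $\Z\times\Gamma$ is almost surely recurrent. In particular $\delta\ge Cv^8$ always suffices, and $\delta\ge Cd^6$ suffices on $\Z\times\{1,\dots,d\}$.
\end{theorem}

\begin{corollary}\label{co:mono}
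There are a finite graph $\Gamma$, with parallel edges, and $0<\delta_1<\delta_2<\delta_3$ such that ORRW on $\Z\times\Gamma$ is recurrent for $\delta\le\delta_1$, transient for $\delta=\delta_2$, and recurrent for $\delta\ge\delta_3$.
\end{corollary}

Our proof of Theorem~\ref{th:main} needs the parallel edges. We do not decide whether a simple graph $\Gamma$ can be used. For the planar ladders, the range between Sellke's bound and that of Theorem~\ref{th:rec} remains open.

\subsection{Local times as voltages}\label{su:volt}
Let $\ell_z(t)$ be the time spent at $z$ up to time $t$. For an edge $e$ oriented from $z$ to $z'$, set
\[
S_e:=\ell_z+\ell_{z'},\qquad D_e:=\ell_z-\ell_{z'}.
\]
Let $\tau_e$ be the first time $e$ is crossed. Let $\sigma_e=1$ if that crossing starts from $z$, and $\sigma_e=-1$ if it starts from $z'$. The \emph{clock} of $e$ is the exposure time $T_e:=S_e(\tau_e)$.

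A \emph{bundle} $\beta$ is the set of all edges joining two given vertices, and its \emph{weight} is $W_\beta:=a|\beta|$. It is \emph{open} once one of its edges has been crossed, and its \emph{threshold} is its smallest clock. We define $S_\beta$ and $D_\beta$ as for an edge. The \emph{flow} $J_\beta(t)$ is the number of crossings from $z$ to $z'$ minus the number from $z'$ to $z$. The total rate, or \emph{conductance}, of $\beta$ at time $t$ is
\[
c_\beta(t)=\cc_\beta(S_\beta(t)),\qquad\text{where}\quad \cc_\beta(s):=W_\beta+(1-a)\,|\{e\in\beta: T_e\le s\}|.
\]

\begin{proposition}\label{pr:clock}
Fix a finite family of bundles. Suppose that a nearest neighbour process follows the rule of ORRW at their endpoints and almost surely crosses all their edges.

\noindent a) The clocks of these edges are i.i.d.\ exponential with rate $a$.

\noindent b) For each of these edges, $\E[\sigma_e]=a\,\E[D_e(\tau_e)]$.

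\noindent c) The process $\cM_\beta:=J_\beta-\int c_\beta\dd D_\beta$ is a martingale with jumps $\pm1$ and bracket $Q_\beta:=\int_0^{S_\beta}\cc_\beta(s)\dd s$.
\end{proposition}

Part a) is an edge-by-edge form of the exponential law for exposure times found in \cite{CT25}. It makes the functions $\cc_\beta$ independent, with a law that does not depend on what the walk does elsewhere. Part c) then says that local times behave like voltages in an electrical circuit with known components. By part b), the walk is pushed to the right if local times tend to increase from left to right at the moment when edges are first crossed.

We build a circuit which makes this happen behind a walker arriving from the left. Each level stores a number $\eta_x$, as a frozen difference between two local times. The sequence $(\eta_x)$ is a Markov chain which tends to rise in several steps and to fall in one. Later, the largest bundle of cut $x$ acquires a voltage of roughly the signed square root of $\eta_x-\eta_{x+1}$. By concavity, this has negative mean.

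Several tools are borrowed. The martingale \eqref{eq:sellke} is Sellke's. The mean drift per level is discussed in \cite{KSS21}, and it plays the role of the total drift in Zerner's criterion for excited walks \cite{Zer05}. Electrical methods for ORRW appear in \cite{Ver02,KSS21}. Letting an adversary control the walk outside a window is an idea of \cite{EK26}. Driving each oriented edge by its own Poisson process is a version of Rubin's construction \cite{Dav90}, also used in \cite{CT25}.

\section{Once-Reinforced random walks and networks}
We begin with the change of measure.

\begin{proof}[Proof of Proposition~\ref{pr:clock}]
The compensator of $\1_{\tau_e\le t}$ is $aS_e(t\wedge\tau_e)$, and no two edges are crossed together. Hence, for $\theta_e\ge0$,
\[
\prod_e(1+\theta_e/a)^{\1_{\tau_e\le t}}\exp\{-\theta_eS_e(t\wedge\tau_e)\}
\]
is a bounded martingale. It is the density of \cite{CT25} for the walk in which $e$ has initial rate $a+\theta_e$. Letting $t\to\infty$ gives $\E[\exp\{-\sum\theta_eT_e\}]=\prod a/(a+\theta_e)$, which is a). The compensator of $\sigma_e\1_{\tau_e\le t}$ is $aD_e(t\wedge\tau_e)$, and $|D_e(t\wedge\tau_e)|\le T_e$. This gives b). Finally, the crossings of $\beta$ from $z$ have compensator $\int c_\beta\dd\ell_z$, which gives c).
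\end{proof}

Orient the edges of the cuts to the right. Let $\sigma_t(x)$ be the sum of $\sigma_e\1_{\tau_e\le t}$ over cut $x$, and let $\sigma(x):=\sigma_\infty(x)$. The compensators above show that $J_e(t)+\delta\sigma_e\1_{\tau_e\le t}-D_e(t)$ is a martingale for each edge. Let $Z_t$ be the level of $X_t$, and $H_n$ the hitting time of level $n$. Summing over the cuts $0,\dots,n-1$, we find that
\begin{equation}\label{eq:sellke}
Z_t^++\delta\sum_{x=0}^{n-1}\sigma_t(x)-\int_0^t\1_{Z_s=0}\dd s\qquad\text{is a martingale up to }H_n.
\end{equation}

\begin{lemma}\label{le:crit}
ORRW on $\Z\times\Gamma$ is almost surely transient or almost surely recurrent. In the second case,
\[
\liminf_{n\to\infty}\frac1n\sum_{x=0}^{n-1}\E[\sigma(x)]\ge-\frac1\delta.
\]
\end{lemma}
\begin{proof}
Transition probabilities are bounded below. So the range is infinite, and a walk which visits one vertex infinitely often is recurrent.

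For $x\ge0$, consider the successive excursions to the right of level $x$. They depend on the rest of the walk only through the vertices of $\Gamma$ at which they enter, in a way that does not involve $x$. Suppose that, for some prescribed finite sequence of entrances, one of the excursions lasts forever with positive probability. The walk can realise that sequence by moving inside level $x$ between excursions. So at each first visit to a level, on either side, the conditional probability of transience is bounded below. L\'evy's zero-one law gives almost sure transience.

Otherwise all excursions end, and the walk is recurrent. The number of excursions needed to cross every edge of cut $x$ has a geometric tail, uniformly in $x$. The heights of the first $j$ excursions are tight uniformly in $x$, because there are finitely many sequences of $j$ entrances. Hence $\E|\sigma_{H_n}(x)-\sigma(x)|\to0$ as $n-x\to\infty$, uniformly in $x$. By \eqref{eq:sellke} we have $n+\delta\sum_{x=0}^{n-1}\E[\sigma_{H_n}(x)]\ge0$, and the result follows.
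\end{proof}

\subsection{Proof of Theorem~\ref{th:rec}}
Condition on the past at a time when the walk is in a positive level. Take $n$ large, and stop the walk when it reaches level $0$ or level $n-1$. Consider the network on levels $0,\dots,n$ with the current conductances, where level $n$ is wired and level $0$ is wired and grounded. Set $r:=\lceil a^{-1/2}\rceil$.

\begin{lemma}\label{le:drop}
Let $g$ be the voltage of a unit current from any vertex to the ground. Let $z$ be a visited vertex in a level $x>r$, and let $z'$ be any vertex in a level $x'\ge x-1$. Then $g(z)-g(z')\le8vr$.
\end{lemma}
\begin{proof}
If two sets $U,U'$ both meet the same $r$ levels, the effective resistance between them is at most $v/(ar)\le vr$. By Lemma~\ref{le:net} b),
\begin{equation}\label{eq:sets}
\min_Ug-\max_{U'}g\le vr.
\end{equation}
By the minimum principle there is a path $\gamma'$ from $z'$ to the ground on which $g\le g(z')$. It meets the levels $x-r,\dots,x-1$.

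Take a simple path of crossed edges from $z$ to the ground. Let $\gamma$ be its initial part, up to its first visit to level $x-r$ or $x+r$. The voltage across a crossed edge is at most $1$, so $g$ varies by at most $(2r+1)v$ on $\gamma$. If $\gamma$ ends in level $x-r$, apply \eqref{eq:sets} to $\gamma$ and $\gamma'$. Otherwise a later part $\gamma''$ of the path goes from level $x+r$ to level $x-r$ while staying between them, and $g$ varies by at most $(2r+1)v$ on it too. Apply \eqref{eq:sets} to $\gamma,\gamma''$ and then to $\gamma'',\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rec}]
Let $h_t$ be the voltage of the unit current from level $n$ to the ground. When a new edge is crossed from $z$ to $z'$, this function changes from $h$ to some $\tilde h$. Let $A_t$ be the sum of the terms $\tilde h(z')-h(z')$ up to time $t$. Then $h_t(X_t)-A_t$ is a martingale. We bound these terms deterministically.

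Let $u_z$ be the voltage of the unit current from $z$ to the ground before the change. Set $\alpha:=u_z(z)-u_z(z')$ and $\alpha':=u_{z'}(z')-u_{z'}(z)$. These are nonnegative, and their sum $R$ is the effective resistance between $z$ and $z'$. Let $\iota:=(1-a)(\tilde h(z')-\tilde h(z))$ be the current in the added conductance, so that $|\iota|\le1$. Then $\tilde h=h+\iota(u_z-u_{z'})$, and therefore
\[
\tilde h(z')-h(z')=-\iota\alpha',\qquad \tilde h(z)-h(z)=\iota\alpha,\qquad h(z')-h(z)=\iota\Big(R+\frac1{1-a}\Big).
\]
Suppose that $z$ lies in a level $x>r$.

\noindent$\bullet$ In all cases, $-\iota\alpha'\le(h(z)-h(z'))^+\le8vr$ by Lemma~\ref{le:drop}.

\noindent$\bullet$ If $k\ge1$ edges between $z$ and $z'$ were already crossed, then $|\iota|$ and $\alpha'$ are at most $1/k$. The term is at most $1/k^2$.

\noindent$\bullet$ Suppose that the step is the first visit to level $x+1$. All edges of the cuts $x,x+1,\dots$ then had conductance $a$. So $h$ minus the linear function of slope $1/(av)$ is harmonic to the right of level $x$, including at the wired level $n$. By the minimum principle and Lemma~\ref{le:drop}, $h(z')\ge h(z)-8vr+1/(av)$. The same lemma gives $\alpha\le8vr$. As $\tilde h(z')\le\tilde h(z)+1$, the term is at most $1+16vr-1/(av)$.

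There are $\mathfrak e+v$ bundles in cut $x$ and level $x+1$, and the step in the third case is the first one to use any of them. So at any time after that step their total contribution to $A$ is at most
\[
(\mathfrak e+v)(8vr+2)+1+16vr-\frac1{av}.
\]
This is at most $-1$ if $\delta\ge C\mathfrak e^2v^4$. Every term is at most $1/a$, so the first $r+1$ levels and those already visited contribute an amount bounded independently of $n$. Thus $A\le C_0$ always, and $A\le C_0-n$ if level $n-1$ is reached, where $C_0$ does not depend on $n$. The initial value of $h_t(X_t)$ is also bounded independently of $n$, and $h_t\ge0$. By optional stopping, level $n-1$ is reached before level $0$ with probability $O(1/n)$. Hence the walk returns to level $0$. By symmetry the same holds from negative levels.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:mono}]
Given the two theorems, we only need recurrence for small $\delta$. Sellke's argument applies. Use \eqref{eq:sellke} from time $H_n$, together with $|\sigma_t(x)|\le v$. It shows that the walk then reaches level $2n$ before level $0$ with conditional probability at most $(1+3\delta v)/2$. This is less than $1$ for $\delta<1/(3v)$.
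\end{proof}

\section{Local time estimates for bundles}\label{se:bundles}
We use four scales,
\[
L\ \ll\ B:=L^{A_1}\ \ll\ M:=\lceil B^{A_2}\rceil\ \ll\ 1/a=B^{A_2A_3},
\]
where $A_1,A_2,A_3$ are large absolute constants and $L\to\infty$. An exponent $C$ is always an absolute constant which does not depend on the $A_i$. So $L^C$, $B^C$ and $M^C$ are each an arbitrarily small power of the next scale. A bundle of prescribed weight $W$ has $\lceil W/a\rceil$ edges. We ignore this rounding, and similar ones, as they affect no estimate.

Fix a family of bundles as in Proposition~\ref{pr:clock}, with at most $a^{-2}$ edges in total. Put $\lambda:=(\log L)^2$ and
\[
\bar\cc_\beta(s):=\E[\cc_\beta(s)]=W_\beta\Big(1+(1-a)\frac{1-e^{-as}}a\Big).
\]
Let $\cG$ be the event that the following hold throughout the family.
\begin{itemize}
\item[(G1)] All clocks are at most $\lambda/a$, and $|\cc_\beta(s)-\bar\cc_\beta(s)|\le\lambda\sqrt{1+\bar\cc_\beta(s)}$ for all $s$.
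\item[(G2)] At all times, $|\cM|\le(\lambda+\log(1+\langle\cM\rangle))\sqrt{1+\langle\cM\rangle}$. Here $\cM$ ranges over the $\cM_\beta$ and the martingales in Step 3 of the proof of Lemma~\ref{le:rigid}.
\item[(G3)] In each chain of Definition~\ref{de:latch}, the sum of the thresholds is within $\lambda V/\sqrt n$ of $V$.
\end{itemize}
The probability of $\cG^c$ is smaller than any power of $1/L$. For (G1) and (G3) this follows from Proposition~\ref{pr:clock} a), Bernstein's inequality and a union bound. For (G2) apply Theorem~\ref{th:freed} on dyadic ranges of the bracket.

All estimates below are made on $\cG$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le(\log L)^CY$ for large $L$.

\subsection{Flows and voltages}
Let $c$ be positive and nondecreasing, and put $E(t):=\int_0^tc\dd D$. Integrating $\int \mathrm dE/c$ by parts gives
\begin{equation}\label{eq:abel}
|D(t)-D(t_0)|\le\min\Big\{\frac{\sup_{[t_0,t]}|E-E(t_0)|}{c(t_0)},\ \Big(2+\log\frac{c(t)}{c(t_0)}\Big)\sup_{[t_0,t]}\frac{|E|}c\Big\}.
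\end{equation}
No conductance grows by more than a factor $1/a$, so the logarithm will always be $O_\prec(1)$.

\begin{lemma}\label{le:flow}
Let $\beta$ be a bundle with an endpoint $z$.

\noindent a) $|J_\beta|\le2Q_\beta+O_\prec(1)$.

\noindent b) The flow into $z$ is at least $Q_\beta/4-O_\prec\big((1+\ell_z)(1+\bar\cc_\beta(\ell_z))\big)$.

\noindent c) If $S_\beta(t)\le a^{-3}$, then $|J_\beta(t)|\le2c_\beta(t)\sup_{[0,t]}|D_\beta|+O_\prec\big(\sqrt{1+Q_\beta(t)}\big)$.

\noindent d) As long as $|J_\beta|\le1$ and $S_\beta\le1/a$, the value of $D_\beta$ changes by $O_\prec(1+W_\beta^{-1/2})$ after $\beta$ opens.
\end{lemma}
\begin{proof}
We drop the index. By (G2), $|\cM|\le Q/2+C\lambda^2$. Since $|\int c\dd D|\le Q$, this gives a). The flow into $z$ equals $Q-2\int c\dd\ell_z\pm\cM$, which is at least $Q/2-2\cc(S)\ell_z-C\lambda^2$. By (G1) and the concavity of $\bar\cc$, we have $\cc(S)\le8\cc(S/2)+C\lambda^2$. Also $Q\ge\frac S2\cc(S/2)$. So if $S\ge128\ell_z$, then $2\cc(S)\ell_z\le Q/4+C\lambda^2\ell_z$. Otherwise $\cc(S)\prec1+\bar\cc(\ell_z)$. This proves b). Part c) is an integration by parts.

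For d), an open bundle has $c\ge1$, and $WS\prec c$ by (G1). Since $Q\le cS$, we get $|J-\cM|/c\prec1+W^{-1/2}$. Now use \eqref{eq:abel}.
\end{proof}

Part b) does not involve the local time at the other endpoint. If the total flow into a set through some bundles is bounded above, then a) and b) bound each of these flows in terms of the local times in the set.

\begin{lemma}\label{le:spread}
Let $L\le P\le a^{-1/2}$. Let $H$ be a connected subgraph made of at most $P$ bundles, with weights in $[1/P,P]$. Suppose that, up to time $t$, the local times in $H$ are at most $m\in[1,a^{-2}]$, and the net flow out of each vertex through the bundles of $H$ has modulus at most $F$. Then any two local times in $H$ differ at time $t$ by at most
\[
P^C\big(\sqrt{F+m}+a(F+m)\big).
\]
\end{lemma}
\begin{proof}
Let $E_z$ be the sum of $\int c_\beta\dd D_\beta$ over the bundles of $H$ at $z$, oriented away from $z$. By (G2), $E_z\prec F+P^2m$. Fix $\beta$, and let $t_0$ be the time at which $S_\beta$ reaches $P^2\sqrt{F+m}$. Before that time, $|D_\beta|\le S_\beta$ is small enough.

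Let $g_s$ be the voltage in $H$ of a unit current between the endpoints of $\beta$, grounded at the sink. Then $\mathrm dD_\beta=\sum_zg_s(z)\dd E_z$. After $t_0$ we have $0\le g_s\le1/c_\beta(t_0)$. By Lemma~\ref{le:net} a), the total variation of $s\mapsto g_s(z)$ is $O_\prec(P/c_\beta(t_0))$. Integration by parts gives
\[
|D_\beta(t)-D_\beta(t_0)|\le P^C(F+m)/c_\beta(t_0).
\]
By (G1), $c_\beta(t_0)\ge\min\{S_\beta(t_0),1/a\}/(4P)$. Sum along a path in $H$.
\end{proof}

\subsection{Latches}
We now introduce two components. Each has two end vertices. It is \emph{insulated} as long as the walk has entered and left it only through its ends.

\begin{definition}\label{de:latch}
Let $n:=\lfloor L^{1/10}\rfloor$ and $L/2\le V\le20L$. A \emph{chain} is a path of $n$ bundles of weight $n/V$. It is \emph{connected} when all its bundles are open. A \emph{latch of size $V$} consists of $M$ chains in parallel.
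\end{definition}

\begin{lemma}\label{le:latch}
An insulated chain becomes connected when the sum of the local times at its ends is $V+O_\prec(L^{0.95})$.
\end{lemma}
\begin{proof}
Until the chain is connected, all its flows have modulus at most $1$. Each bundle but the last opens towards an unvisited vertex, so $|D_\beta|$ then equals its threshold. Afterwards $D_\beta$ changes by $O_\prec(\sqrt L)$, by Lemma~\ref{le:flow} d). The local times at the two innermost visited vertices are bounded by thresholds, which are $O_\prec(L/n)$. So the sum of the local times at the ends equals the sum of the thresholds of the open bundles, up to $O_\prec(n\sqrt L+L/n)$. Now use (G3).
\end{proof}

Once connected, a latch has a very large conductance. We will see that it then freezes the difference between the local times at its ends.

\subsection{Pumps}
The second component creates a difference of local times. Let $\kappa:=1/10$ and $\omega:=B^{-1/30}$. A \emph{ratchet} is a path $p,b,b',q$ whose three bundles have weights $\kappa,\omega,\omega$, in this order.

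We first study a \emph{reference process} on one ratchet. Identify $p$ and $q$ into one vertex $o$, where the walk starts. A bundle of weight $W$ with $k$ crossed edges is crossed along an old edge at rate $k$, and along a new edge at rate $W$. After two new edges at $b'$ have been crossed, further new edges at $b'$ are suppressed. We index the process by the local time at $o$. Let $\bar J(t)$ be the expected number of passages from $p$ to $q$ by time $t$, minus that from $q$ to $p$.

\begin{lemma}\label{le:ratchet}
There is a function $f$, independent of $\omega$, such that
\[
\bar J(t)=\omega^2f(t)+O\big(\omega^{2.8}(1+t)^C\big),\qquad|f(t)|\le C(1+t),\qquad\limsup_{t\to\infty}\frac{f(t)}t<0.
\]
The number of jumps by time $t$ has $k$-th moment $O_k((1+t)^{2k})$. A new edge is suppressed by time $t$ with probability $O(\omega^{2.9}(1+t)^C)$.
\end{lemma}
\begin{proof}
Write $\ell$ for the local time at $b$ and $c$ for the conductance between $p$ and $b$. Excursions from $o$ start at rate at most $c+3$. The number of steps in an excursion has a uniform geometric tail, and each visit to $b$ lasts an exponential time of rate at least $c\ge\kappa$. Hence $\E[\ell(t)^k]=O_k((1+t)^k)$. The process $c-\kappa$ is a Poisson process of rate $\kappa$ evaluated at $t+\ell(t)$. The moment bound on the number of jumps follows, and so does the same bound for the local time at $b'$. New edges at $b'$ are proposed at rate at most $2\omega$. So three are proposed with probability $O(\omega^{2.9}(1+t)^C)$, and by H\"older's inequality this event contributes only to the error term.

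A passage is possible only when both bundles at $b'$ are open. Call this a connection. Before it, $b'$ is at most a dead end, and $(\ell,c)$ evolves as on the two-vertex graph $\{o,b\}$. Once attached to a vertex, $b'$ collects on average one unit of local time at its first visit, and one more for each unit spent at that vertex.

After the connection, the voltage equal to $0$ at $p$ and $1$ at $q$ takes the values $\gamma:=1/(1+2c)$ at $b$ and $(1+\gamma)/2$ at $b'$. Lift the walk to the periodic path which covers the cycle $o,b,b'$. Define its height by this voltage, increased by $1$ per period. Then $\bar J(t)$ is the expected height. To order $\omega^2$, a connection at time $s$ occurs in one of four ways.
\[
\begin{array}{cccc}
\text{first new edge}&\text{second new edge}&\text{intensity}/\omega^2&\text{height just after}\\ \hline
b\to b'&b'\to q&(1+\ell)\dd\ell&1\\
b\to b'&q\to b'&\ell\dd s&(\gamma-1)/2\\
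q\to b'&b'\to b&(1+s)\dd s&\gamma-1\\
q\to b'&b\to b'&s\dd\ell&(1+\gamma)/2
\end{array}
\]
From then on the height is a martingale, except that each new edge crossed from $p$ to $b$ lowers it by $\chi(c):=2/((1+2c)(3+2c))$. Such crossings occur at rate $\kappa\dd s$. Put $Y_t:=\ell(t)-t$. Adding up, we obtain the expansion with $f=f_1+f_2-f_3$, where
\begin{align*}
f_1(t)&=\E\Big[\big(1+\tfrac32t\big)Y_t+\tfrac12Y_t^2-\int_0^tY_s\dd s\Big],\\
f_2(t)&=\E\Big[\int_0^t\gamma\,\big\{(1+s+\tfrac12\ell)\dd s+\tfrac12s\dd\ell\big\}\Big].
\end{align*}
These two expectations refer to the two-vertex graph. The term $f_3(t)$ is the expectation of $\kappa\int\chi(c)\dd s$ between the connection and $t$, integrated against the four intensities.

On the two-vertex graph, $\ell_b-\ell_o+\1_{X=b}/c+\Sigma$ is a martingale. Here $\Sigma$ is the sum of $1/c-1/(c+1)$ over the new edges crossed from $o$, with $c$ taken just before the crossing. The bracket is $\int c^{-1}\mathrm d(s+\ell)$. Almost surely it grows logarithmically, so $\ell(t)/t\to1$ and $c/t\to2\kappa$. Its mean is $O(\sqrt t)$ by Cauchy--Schwarz, and $\Sigma\le1/\kappa$, so $\E[Y_t^2]=o(t)$. The first new edge is crossed from $o$. Hence $-\E[Y_t]=\E[\Sigma]$ increases to a limit which is at least $1/(\kappa(1+\kappa))$, and
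\[
\lim_{t\to\infty}\frac{f_1(t)}t\le-\frac1{2\kappa(1+\kappa)}.
\]
Next, $s\gamma\to1/(4\kappa)$ almost surely, and $\sup(1+s+\ell)\gamma$ has all moments. So $f_2(t)/t\to1/(2\kappa)$.

The total intensity of connections before $s$ is at most $C(1+s+\ell)^2$, while $c-\kappa$ dominates a Poisson variable of mean $\kappa s$. By Cauchy--Schwarz, $f_3(t)\le C(1+t)$. For a lower bound, keep only the third row of the table, whose intensity is deterministic. After the connection, consider the function equal to $0$, $2\gamma$, $\gamma$ at $o,b,b'$. It has drift $1,-1,0$ there, and it decreases when $c$ increases. Since $\E[Y]\le0$ at the time of the connection, we get $\E[\ell(s)]\le s+2$ at later times, and so $\E[c]\le2\kappa s+1$. By Jensen's inequality,
\[
f_3(t)\ge\kappa\int_0^t\frac{s^2}2\,\chi(2\kappa s+1)\dd s=\frac t{16\kappa}+o(t).
\]
Altogether, $\limsup f(t)/t\le\frac1{2(1+\kappa)}-\frac1{16\kappa}=\frac5{11}-\frac58<0$.
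\end{proof}

\begin{proposition}\label{pr:pump}
For $h\in\{1,3\}$ there is a graph, called a \emph{pump of height $hL$}, made of at most $B$ bundles with weights in $[1/B,B]$, with the following property. Let $\ell_-$ and $\ell_+$ be the local times at its low and high ends. With probability $1-o(1)$, as long as the pump is insulated, $\ell_-+\ell_+\le10L$, and the flow through it has modulus at most $L^3$, we have
\[
\ell_+\le\ell_-+hL+o(L),\qquad\text{and}\qquad\ell_+=\ell_-+hL+o(L)\quad\text{if }\ell_-\ge L^{1/8}.
\]
The errors are uniform in the behaviour of the walk outside the pump.
\end{proposition}
\begin{proof}
A \emph{stage} joins two vertices $p,q$ by $\omega^{-20}$ ratchets and one bundle of weight $\omega^{-24}$, all in parallel. Consider an insulated stage while $\ell_p,\ell_q\le L^2$ and the flow through it has modulus at most $L^3+1$. Put $D:=\ell_p-\ell_q$ and $R:=\omega^{-1/20}$. By Lemma~\ref{le:flow} a) and b), the flow through each ratchet is $O_\prec(L^4)$, hence at most $R$. Applying \eqref{eq:abel} to the large bundle gives $|D|\le2\omega^4R$.

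Generate the walk by attaching to each oriented bundle an independent Poisson process on $(0,\infty)^2$. The first coordinate of a point is a local time at the tail. The point triggers a crossing if its second coordinate is at most the current conductance. The edge crossed is new if that coordinate exceeds the number of crossed edges. The same points define independent reference processes for the ratchets.

Call a ratchet exceptional if one of the following occurs in its reference process by time $L^2+1$.
\begin{itemize}
\item There are more than $R$ jumps, or a new edge is suppressed.
\item A point would act differently if the rate $W$ of new edges were replaced by its true value $W-ak$.
\item A point at $p$ and a point at $q$, both with second coordinate at most $R+1$, have first coordinates within $4\omega^4R$.
\end{itemize}
These events are independent between ratchets, and by Lemma~\ref{le:ratchet} they have probability at most $\omega^{2.8}$. Since $|D|\le2\omega^4R$, a ratchet which is not exceptional meets its points in the same order as its reference process. So it makes the same excursions, at values of $\ell_q$ shifted by at most $2\omega^4R$.

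Apply Chebyshev's inequality to the number of exceptional ratchets. Apply it also to the numbers of passages of the other reference processes in each direction, on a grid of times of mesh $\omega^3$. These numbers are monotone in time, and their means per ratchet are $O(R)$-Lipschitz. Outside an event of probability $\omega^{11}$, we find that at all the times considered the total flow through the ratchets is
\[
\omega^{-20}\big(\omega^2f(\ell_q)+O(\omega^{5/2})\big).
\]
By (G1) and (G2), the flow through the large bundle is $\omega^{-24}\int(1+2\ell_q+D)\dd D+O(\omega^{-13})$. The two flows add up to $O(L^3)$. Therefore $\int(1+2\ell_q)\dd D=-\omega^6(f(\ell_q)+o(1))$. Integration by parts gives
\begin{equation}\label{eq:stage}
\ell_p-\ell_q=\omega^6\big(\psi(\ell_q)+o(1)\big),\qquad\psi(t):=-\frac{f(t)}{1+2t}-\int_0^t\frac{2f(s)}{(1+2s)^2}\dd s.
\end{equation}
By Lemma~\ref{le:ratchet}, $\psi$ is within $O(1)$ of an increasing function, it is of order $\log t$ for large $t$, and $\psi(ut)-\psi(t)=O(1+\log u)$ for $u\ge1$.

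The pump is a series of $hL/(\omega^6\psi(L))$ stages, each with $q$ on the side of the low end. With probability $1-o(1)$, \eqref{eq:stage} holds for all of them. Starting from the low end, each stage adds at most $(1+o(1))\omega^6\psi(L)$. This gives the upper bound, and shows by continuity that no local time in the pump reaches $L^2$. If $\ell_-\ge L^{1/8}$, every stage adds at least a constant times $\omega^6\psi(L)$. So for fixed $\varepsilon>0$ only a fraction $O(\varepsilon)$ of the stages have $\ell_q\le\varepsilon L$, and each of the others adds $(1+o(1))\omega^6\psi(L)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
We first work on an auxiliary graph, whose cuts also contain parallel edges. Fix a small constant $\rho\in(0,1)$, to be chosen later.

\begin{definition}
The graph $\Gamma_*$ has four \emph{terminals} $1,2,3,4$, and \emph{link} $i$ joins terminals $i$ and $i+1$.
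\begin{itemize}
\item Link $1$ is a pump of height $L$ with low end $1$, in parallel with a latch of size $20L$.
\item Link $2$ is a latch of size $4L/5$.
\item Link $3$ is a pump of height $3L$ with low end $4$, in parallel with a latch of size $20L$.
\end{itemize}
The graph $G_*$ is obtained from $\Z\times\Gamma_*$ by replacing each edge between consecutive copies of terminal $i$ by a bundle, called the \emph{$i$-bundle}, of weight $W_i$, where
\[
W_1=L^{-3/4},\qquad W_2=L^{-2},\qquad W_3=\rho/L,\qquad W_4=L^{-1/4}.
\]
The other edges of the cuts are called \emph{thin}.
\end{definition}

Write $\ell^i_x$ for the local time at terminal $i$ of level $x$. Write $S^i_x,D^i_x,J^i_x,c^i_x$ for the quantities attached to the $i$-bundle of cut $x$.

Fix an integer $N$, large in terms of $A_3$. The \emph{window} consists of the levels $|x|\le N$. A walk on $G_*$ is \emph{admissible} if it starts to the left of the window, follows the rule of ORRW in the window, and almost surely returns to the window infinitely often. Elsewhere it may choose an incident edge by any random rule depending on its past. Proposition~\ref{pr:clock} and Section~\ref{se:bundles} apply to the bundles inside the window. All estimates below are uniform over admissible walks.

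\begin{proposition}\label{pr:drift}
If $\rho$ is small enough, there is $c>0$ such that $\E[\sigma(0)]\le-cL^{1/2}$ for all large $L$ and all admissible walks.
\end{proposition}

\subsection{Rigidity of the links}
Let $\cT$ be the event that all thin edges in the window have clocks larger than $a^{-1/10}$. Then $\P(\cT^c)\le M^Ca^{9/10}\le a^{4/5}$. Let $t_\infty$ be the first time a terminal in a level $|x|\le N-2$ has local time $\lambda^2/a$.

\begin{lemma}\label{le:rigid}
On $\cG$, all edges of the four $i$-bundles of cut $0$ are crossed by time $t_\infty$, and $|D^i_0|\le a^{-1/4}$ until then. On $\cG\cap\cT$, the following hold for $|x|\le10$ up to time $t_\infty$.

\noindent a) $|\ell^i_x-\ell^j_x|\le CL$ and $D^i_x\prec L$ for all $i,j$.

\noindent b) $|\ell^3_x-\ell^2_x|\le4L/5+o(L)$. After a chain of link $2$ is connected, $\ell^3_x-\ell^2_x$ changes by $o(L)$.

\noindent c) The thin edges of cut $x$ satisfy $|D_e|\le M^Ca^{-1/2}$, and they are crossed by time $t_\infty$.

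\noindent d) $|D^4_x|\le CL^{3/4}$, with $C$ independent of $\rho$. After $S^4_x$ reaches $L^{0.9}$, the value of $D^4_x$ changes by $o(L^{3/4})$.
\end{lemma}
\begin{proof}
Let $y:=L$ on $\cT$, and $y:=a^{-1/5}$ otherwise. Put $\mu_x:=y+\max_i\ell^i_x$, and let $m_x$ be $y$ plus the largest local time in level $x$. Let $\Phi_x(t)$ be the sum of $\sup_{[0,t]}|J_\beta|$ over the bundles of cuts $x-1$ and $x$. Let $\Theta_x(t)$ be the part of this sum due to thin edges. Throughout, $t\le t_\infty$.

\smallskip\noindent\emph{Step 1: rough bounds.} Suppose that $|x|<N$ and $\mu_x\le M^C/a$. The total flow into level $x$ is $0$ or $1$. By Lemma~\ref{le:flow} b), the sum of $Q_\beta$ over the two adjacent cuts is $O_\prec(\mu_x^2+M^Cm_x)$, and hence so is $\Phi_x$. Lemma~\ref{le:spread}, applied to level $x$, gives $m_x\le M^C\mu_x$. By continuity in time, $m_x$ does not reach $a^{-2}$, so that lemma does apply. The bound on $Q_\beta$ for the $i$-bundles also gives $\mu_{x\pm1}\le M^C\mu_x$.

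From now on $|x|\le N-2$. The same argument at $x\pm1$ gives $m_{x\pm1}\le M^C\mu_x$. A thin edge has $Q_e\le S_e$, so
\begin{equation}\label{eq:thin}
\Theta_x\le M^C\mu_x,\quad\text{and no thin edge at level $x$ is crossed while }\mu_x\le a^{-1/20}.
\end{equation}
The second claim uses the definition of $\cT$, and is empty outside $\cT$. In particular $\Theta_x\le a^{1/30}\mu_x^2$. Applying Lemma~\ref{le:flow} b) to the $i$-bundles alone, we obtain
\begin{equation}\label{eq:Phi}
\Phi_x\prec\mu_x^2.
\end{equation}

\smallskip\noindent\emph{Step 2: conductance of a link.} Fix a link in level $x$. Let $S$ be the sum of the local times at its ends, $c$ its effective conductance, and $V$ the size of its latch. Call each of its chains, and its pump, a \emph{branch}. The total flow from a branch into its two ends is at most $\Theta_x+1$. By Lemmas~\ref{le:flow} and~\ref{le:spread}, all local times in a branch are at most $B^C\mu_x$.

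In a chain, let $S_{\min}$ be the smallest value of $S_\beta$. Any two flows along the chain differ by at most $\Theta_x+1$, so all are at most $B^C(1+S_{\min})^2+\Theta_x$ in modulus. Lemma~\ref{le:spread} gives
\[
S\le B^C\big(1+S_{\min}+\sqrt{\Theta_x}+\sqrt{\mu_x}\big).
\]
Say that the link is \emph{locked} if $S\ge\max\{\mu_x/L^{10},\,V+L^{0.99}\}$. If it is locked and $\mu_x$ exceeds a suitable fixed power of $B$, the last display gives $S_{\min}\ge\mu_x/B^C$ in every chain. If it is locked and $\mu_x$ is smaller, all chains are insulated by \eqref{eq:thin}, and connected by Lemma~\ref{le:latch}. In both cases, a locked link satisfies
\begin{equation}\label{eq:cond}
c\ge\max\{M/n,\ M\mu_x/B^C\}.
\end{equation}

\smallskip\noindent\emph{Step 3: Ohm's law for a link.} For link $i$, put $D:=\ell^i_x-\ell^{i+1}_x$. Let $I$ be the flow from the link into terminal $i+1$. As the links form a path, $|I|\le\Phi_x+1$. Let $g_t$ be the voltage on the link equal to $0$ at $i$ and $1$ at $i+1$. Put $U_t:=g_t(X_t)$ if $X_t$ is an inner vertex of the link, and $U_t:=0$ otherwise. The process $I+U$ changes in three ways.

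\noindent$\bullet$ A jump along the link adds the increment of $g_{t-}$ along that edge. These terms add up to $\int c\dd D+\cM$. Here $\cM$ is a martingale with jumps at most $1$ and bracket at most $\sum Q_\beta\le MB^C\mu_x^2$.

\noindent$\bullet$ A new edge in a bundle $\beta$ changes $g$ only in the branch of $\beta$. By Lemma~\ref{le:net} a), the change is at most the increment of $\log c_\beta$. These terms add up to $O_\prec(Mn)$.

\noindent$\bullet$ A jump along a thin edge, into or out of an inner vertex $z$, adds $\pm g_t(z)$. The total variation of $g_t(z)$ is $O_\prec(B)$. After summation by parts, these terms add up to $O_\prec(B\Theta_x)$.

Thus $\int c\dd D\prec B\Phi_x+Mn+\sqrt MB^C\mu_x$. By \eqref{eq:abel} and \eqref{eq:cond}, if the link is locked during $[t_0,t]$, then
\begin{equation}\label{eq:slip}
D(t)-D(t_0)\prec n^2+M^{-1/2}\sup_{[t_0,t]}\Phi_x/\mu_x.
\end{equation}
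Put $\Delta_x(t):=y+\sup_{[0,t]}\max_{i,j}|\ell^i_x-\ell^j_x|$. Let $t_0$ be the time at which $S$ reaches $\max\{\mu_x(t)/L^{10},21L\}$. Using $|D|\le S$ before $t_0$, and \eqref{eq:Phi} and \eqref{eq:slip} after it, we get
\begin{equation}\label{eq:Delta}
\Delta_x\le Cy+C\mu_x/L^{10}.
\end{equation}
So a link is locked from the time $S$ reaches $21y$. On $\cT$ it is locked from the time $S$ reaches $V+L^{0.99}$.

\smallskip\noindent\emph{Step 4: consecutive levels.} Put $\theta_x(t):=L\sup_{[0,t]}\Theta_x/\mu_x$. By \eqref{eq:thin}, $\theta_x\le\min\{M^C,a^{1/40}\mu_x\}$. Fix $t$, and let $\Delta:=\Delta_x(t)+\Delta_{x+1}(t)$ and $d:=\sup_{[0,t]}|D^4_x|$. Then $|D^i_x|\le d+\Delta$ on $[0,t]$.

Once $S^4_x\ge\Delta$, we have $\mu_x+\mu_{x+1}\le2S^4_x$. Then (G1) gives $W_4S^4_x\prec c^4_x$, and $c^i_x\prec W_1S^4_x$ for $i\le3$. The total flow through the cut is $0$ or $1$, so $|J^4_x|\le1+\Theta_x+\sum_{i\le3}|J^i_x|$. Lemma~\ref{le:flow} c) and \eqref{eq:abel} now give $d\prec\Delta+L^{-1/2}(d+\Delta)+\theta_x$. Hence
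\begin{equation}\label{eq:horiz}
\sup_{[0,t]}|D^i_x|\prec\Delta_x+\Delta_{x+1}+\theta_x\qquad(1\le i\le4).
\end{equation}
By \eqref{eq:Delta} and \eqref{eq:horiz}, $\mu_{x\pm1}\prec\mu_x$ for $|x|\le N-3$. Moreover, at time $t_\infty$ all terminals in these levels have local time $(1+o(1))\lambda^2/a$. By (G1), all edges of the $i$-bundles of cut $0$ have then been crossed.

\smallskip\noindent\emph{Step 5: iteration.} Now evaluate $\Delta_x$ and $\theta_x$ at $t_\infty$. By Lemma~\ref{le:flow} c) and \eqref{eq:horiz}, we have $\Phi_x/\mu_x\prec\sum_{|x'-x|\le1}(\Delta_{x'}+\theta_{x'})$ at all times. Use \eqref{eq:slip} from the time $S=21y$. It gives, for $|x|\le N-3$,
\begin{equation}\label{eq:iter}
\Delta_x\le Cy+M^{-1/3}\sum_{|x'-x|\le1}(\Delta_{x'}+\theta_{x'}).
\end{equation}
Start from $\Delta_x\le a^{-2}$ and iterate $N/10$ times. If $N$ is large in terms of $A_3$, we obtain $\Delta_x\le M^Cy$ for $|x|\le N/2$. With \eqref{eq:horiz}, this proves the first assertion of the lemma.

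Now assume $\cT$, so that $y=L$. For $|x|\le N/2-1$ we have $\Phi_x\le M^C\mu_x$. By Lemma~\ref{le:spread}, the local times in level $x$ differ by at most $M^C\sqrt{\mu_x}$. By \eqref{eq:horiz} the same bound holds across thin edges, which gives c). Lemma~\ref{le:flow} c) then yields $\Theta_x\le M^C\sqrt{\mu_x}$. With \eqref{eq:thin}, we get $\theta_x\le1$ for $|x|\le N/2-3$. Iterating \eqref{eq:iter} again gives $\Delta_x\le CL$ for $|x|\le N/4$. This proves a). Part b) follows from Lemma~\ref{le:latch} and \eqref{eq:slip}.

Finally, a) and Lemma~\ref{le:flow} c) give $\int c^4_x\dd D^4_x\prec W_1L(L+S^4_x)$. By \eqref{eq:abel}, $D^4_x$ changes by $O_\prec(L^{0.6})$ after $S^4_x$ reaches $L^{0.9}$. Before that time, the terminals of both levels have local times at most $CL$. So $|\int c^4_x\dd D^4_x|\le CW_1L^2$ by Lemma~\ref{le:flow} a). Apply the first bound in \eqref{eq:abel} from the time $S^4_x=L^{3/4}$, when $c^4_x\ge L^{1/2}/2$. This gives d).
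\end{proof}

\subsection{The voltage across the largest bundle}
Let $\xi_xL$ be the threshold of the $3$-bundle of cut $x$, for $|x|\le4$. By Proposition~\ref{pr:clock} a), the $\xi_x$ are i.i.d.\ exponential with rate $\rho$. Extend them to an i.i.d.\ sequence indexed by $\Z$. Let $(\eta_x)$ be the stationary solution of
\begin{equation}\label{eq:chain}
\eta_{x+1}=\tfrac15+2\min\{\tfrac45,\pi_x\},\qquad\pi_x:=(\eta_x-\xi_x)^+.
\end{equation}
It takes values in $[1/5,9/5]$. It is well defined because $\xi_x\ge2$ forces $\eta_{x+1}=1/5$. Define an antisymmetric function $\varphi$ by
\[
\varphi(\eta,\eta'):=\sqrt{(\eta-\eta')(12-3\eta-\eta')}\qquad\text{for }\eta\ge\eta'.
\]
Let $\mathcal E$ be the event that at most two of $\xi_{-4},\dots,\xi_4$ are smaller than $2$. Then $\P(\mathcal E^c)=O(\rho^3)$. Let $t_*$ be the time at which $S^4_0$ reaches $L^{0.9}$.

\begin{lemma}\label{le:read}
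On $\mathcal E$, outside an event of probability $o(1)$,
\[
D^4_0(t_*)=L^{3/4}\big(\varphi(\eta_0,\eta_1)+o(1)\big).
\]
\end{lemma}
\begin{proof}
Put $K:=L^{1/8}$, and write $\approx$ for equality up to $o(L)$. We may assume that $\cG\cap\cT$ holds, and that the conclusion of Proposition~\ref{pr:pump} holds for all pumps in the window. We may also assume that the $1$-bundles and $4$-bundles in the window have thresholds in $(2K,L^{4/5})$, and that the $2$-bundles have thresholds above $L^{3/2}$.

All terminals considered below have local times $O(L)$, by Lemma~\ref{le:rigid} a). So no thin edge or $2$-bundle at their levels is crossed. While $\ell_-+\ell_+\le10L$, the latch in parallel with a pump has no connected chain, and the flow through the pump is $O_\prec(L^2)$ by \eqref{eq:Phi}. Proposition~\ref{pr:pump} thus gives, as long as $\ell^1_x\le4L$ and $\ell^4_x\le L$,
\begin{equation}\label{eq:pumps}
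\ell^2_x\le\ell^1_x+L+o(L),\qquad\ell^3_x\le\ell^4_x+3L+o(L).
\end{equation}
The first relation holds with $\approx$ if $\ell^1_x\ge K$, and the second does if $\ell^4_x\ge K$. We record two further facts.

(F1) If $\ell^1_x\le L$, then $\ell^4_x<K$. Indeed, $\ell^3_x\le2.8L+o(L)$ by \eqref{eq:pumps} and Lemma~\ref{le:rigid} b). So the $4$-bundle of cut $x$ is closed as long as $\ell^1_x,\ell^1_{x+1}\le L$.

(F2) While the $4$-bundle of cut $x$ is closed, $J^1_x\prec L$ and $\ell^1_x\approx\ell^1_{x+1}$. Indeed, $|J^1_x|\le1+|J^3_x|\prec L$ by Lemma~\ref{le:flow} a). Using \eqref{eq:abel} from the time $S^1_x=L^{7/8}$ gives $D^1_x\prec L^{7/8}$.

\smallskip\noindent\emph{Storing $\eta_x$.} On $\mathcal E$ there is $x_0\in\{-4,-3,-2\}$ with $\xi_{x_0}\ge2$. Moreover, \eqref{eq:chain} gives $\pi_x\le3/5$ for $x_0\le x\le4$. Let $t_x$ be the time at which the $1$-bundle of cut $x$ opens. We claim that, for $x_0\le x\le1$, no terminal $1$ or $2$ to the right of level $x$ is visited before $t_x$, and that at time $t_x$
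\begin{equation}\label{eq:ind}
\ell^2_x\approx L,\qquad\ell^3_{x+1}\approx\pi_xL,\qquad\text{and}\quad\ell^3_x\approx\eta_xL\ \text{ if }x>x_0.
\end{equation}
Before $t_{x_0}$ we have $\ell^1_{x_0}\approx0$, so $\ell^3_{x_0}\le1.8L+o(L)$ and $\ell^4_{x_0}<K$. Hence the first crossing of cut $x_0$ uses the $1$-bundle. At that time $\ell^1_{x_0}>K$, and the claim holds for $x_0$.

Assume the claim for some $x\le0$. Let $t'\le t_{x+1}$ be the first visit to a terminal $1$ or $2$ to the right of level $x+1$. During $[t_x,t']$ we have $\ell^1_{x+1}\approx0$, and so $\ell^1_x\approx0$ by (F1) and (F2). Therefore $\ell^2_x$ and $\ell^3_x$ change by $o(L)$.

Until a chain of link $2$ in level $x+1$ is connected, removing the $3$-bundle of cut $x$ separates its endpoints in the graph of crossed edges. So $|J^3_x|\le1$, and Lemma~\ref{le:flow} d) gives
\[
\ell^3_{x+1}\approx(\ell^3_x-\xi_xL)^+\approx\pi_xL.
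\]
The connection occurs when $\ell^2_{x+1}+\ell^3_{x+1}\approx4L/5$. From then on, by Lemma~\ref{le:rigid} b),
\begin{equation}\label{eq:offset}
\ell^3_{x+1}-\ell^2_{x+1}\approx(2\pi_x-\tfrac45)L=(\eta_{x+1}-1)L.
\end{equation}
In particular $\ell^3_{x+1}\le\eta_{x+1}L+o(L)$ up to time $t'$.

In a cut $x'$ with $x<x'\le3$, only the $3$-bundle can be open before $t'$. So, successively in $x'$,
\[
\ell^3_{x'+1}\approx(\ell^3_{x'}-\xi_{x'}L)^+\le\pi_{x'}L+o(L)\le\tfrac35L+o(L).
\]
One of these cuts has $\xi_{x'}\ge2$ and is not crossed at all. By Lemma~\ref{le:latch}, no chain of link $2$ to the right of level $x+1$ is connected by time $t'$. Hence $t'=t_{x+1}$. At that time $\ell^1_{x+1}>K$, so $\ell^2_{x+1}\approx L$ and \eqref{eq:offset} applies. This proves the claim for $x+1$.

\smallskip\noindent\emph{Reading the difference.} By \eqref{eq:pumps}, \eqref{eq:ind} and Lemma~\ref{le:rigid} b), for $x\in\{0,1\}$ we have $\ell^3_x\approx\ell^1_x+\eta_xL$ after $t_x$. Hence, between $t_x$ and $t_*$,
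\begin{equation}\label{eq:stall}
\ell^1_x\le(3-\eta_x)L+o(L),\qquad\text{with $\approx$ once }\ell^4_x\ge K.
\end{equation}
Let $s_1$ and $s_2$ be the times at which the first and the second of $\ell^4_0,\ell^4_1$ reach $K$. By (F1) and (F2), $s_1>t_1$. By Lemma~\ref{le:rigid} d), $s_2<t_*$. Suppose that $\ell^4_0$ is first, the other case being symmetric.

At time $s_1$, (F2) and \eqref{eq:stall} give $\ell^1_0\approx\ell^1_1\approx(3-\eta_0)L$. It follows that $\eta_0\ge\eta_1-o(1)$. During $[s_1,t_*]$ the local time $\ell^1_0$ changes by $o(L)$, and during $[s_2,t_*]$ we have $\ell^1_1\approx(3-\eta_1)L$. By Proposition~\ref{pr:clock} c), throughout $[s_2,t_*]$,
\[
-J^1_0=W_1L^2\Big(\int_{3-\eta_0}^{3-\eta_1}(3-\eta_0+u)\dd u+o(1)\Big)=\tfrac12L^{5/4}\big(\varphi(\eta_0,\eta_1)^2+o(1)\big).
\]
Since $J^1_0+J^4_0\prec L$, the same formula holds for $J^4_0$.

At time $s_2$ we have $\ell^4_1=K$ and $\ell^4_0\le CL^{3/4}$. So $J^4_0=\frac12W_4(\ell^4_0)^2+o(L^{5/4})$ at that time, again by Proposition~\ref{pr:clock} c). Comparing the two formulas gives $D^4_0(s_2)=L^{3/4}(\varphi(\eta_0,\eta_1)+o(1))$.

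During $[s_2,t_*]$, the integral $\int c^4_0\dd D^4_0$ changes by $o(L^{5/4})$. Fix $\varepsilon>0$. While $S^4_0\le\varepsilon L^{3/4}$, the value of $D^4_0$ changes by at most $\varepsilon L^{3/4}$. Afterwards $c^4_0\ge\varepsilon L^{1/2}/2$, and by \eqref{eq:abel} it changes by $o(L^{3/4})$.
\end{proof}

\begin{lemma}\label{le:sign}
There is $c>0$ such that $\E[\varphi(\eta_0,\eta_1)]\le-c\rho^2$ for all small $\rho$.
\end{lemma}
\begin{proof}
Cut the chain into excursions from $1/5$. Then $\E[\varphi(\eta_0,\eta_1)]$ is the expected sum of $\varphi$ along an excursion, divided by the expected length, which is $1+O(\rho)$. By antisymmetry, excursions of one or two steps contribute nothing. Each step avoids $1/5$ with probability at most $2\rho$, so excursions of four or more steps contribute $O(\rho^3)$.

An excursion $(\frac15,\eta,\eta',\frac15)$ has density $\rho^2/4+O(\rho^3)$ on the set
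\[
\{\tfrac15<\eta<\tfrac35,\ \ \tfrac15<\eta'<\tfrac15+2\eta\}.
\]
Its sum is $\varphi(\eta',\frac15)-\varphi(\eta',\eta)-\varphi(\eta,\frac15)$. This is antisymmetric in $(\eta,\eta')$, so it integrates to zero over the square where $\eta'<3/5$. On the rest of the set we have $\eta'>\eta$, and the sum is strictly negative there because
\[
\varphi(\eta',\eta)^2+\varphi(\eta,\tfrac15)^2=\varphi(\eta',\tfrac15)^2+2(\eta'-\eta)(\eta-\tfrac15).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:drift}]
By Proposition~\ref{pr:clock} b), $\E[\sigma(0)]=\E[\Xi]$, where $\Xi:=a\sum_eD_e(\tau_e)$ and the sum runs over cut $0$. As $|\Xi|\le a\sum T_e$, the event $\cG^c$ contributes $o(1)$ by Cauchy--Schwarz. On $\cG$ we have $|\Xi|\le a^{-1/4}+M^C$, by Lemma~\ref{le:rigid} and (G1). So $\cG\setminus\cT$ also contributes $o(1)$.

On $\cG\cap\cT$ we use Lemma~\ref{le:rigid} again. The thin edges contribute $o(1)$ to $\Xi$, and the first three bundles contribute $O_\prec(W_1L)=o(L^{1/2})$. The $4$-bundle has $W_4/a$ edges, and at most $L$ of them are crossed before $t_*$. Hence $\Xi=W_4D^4_0(t_*)+o(L^{1/2})$, and $|\Xi|\le CL^{1/2}$ with $C$ independent of $\rho$. Lemmas~\ref{le:read} and~\ref{le:sign} give
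\[
\E[\sigma(0)]\le L^{1/2}\big(-c\rho^2+C\rho^3+o(1)\big).
\]
Choose $\rho$ small.
\end{proof}

\subsection{From $G_*$ to a cylinder}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\rho$ as in Proposition~\ref{pr:drift}. Let $\delta$, and hence $L$, be so large that $\E[\sigma(0)]\le-2$ for all admissible walks. To each terminal $i$ of $\Gamma_*$ attach $\lceil W_i/a\rceil-1$ new vertices, each by a bundle of $k$ edges. Call the result $\Gamma$. It has at most $M^C+4L^{-1/4}/a\le\delta$ vertices. Each terminal forms a star with its new vertices, and contracting all stars turns $\Z\times\Gamma$ into $G_*$. We let $k\to\infty$ with everything else fixed.

Consider one sojourn of ORRW in a star, conditionally on the past. Its mean duration is bounded above and below independently of $k$. During the sojourn, the flow through each bundle of the star changes by at most $1$, and its conductance is at least $ak$. By Proposition~\ref{pr:clock} c), $\mathrm dD_\beta=(\mathrm dJ_\beta-\mathrm d\cM_\beta)/c_\beta(t-)$. So the expected times spent at any two vertices of the star differ by at most $2/(ak)$. The probability of leaving through a given edge is its rate times the expected time spent at its endpoint. Hence the transition probabilities of the contracted walk differ from those of ORRW on $G_*$ by $O(1/k)$, uniformly in the past.

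Suppose that ORRW on $\Z\times\Gamma$ is recurrent. Fix $x>N$ and centre the window at level $x$. Define a walk on $G_*$ which follows the rule of ORRW in the window, and the transition probabilities of the contracted walk elsewhere. It is admissible, by recurrence. The number of steps it takes from the window before crossing every edge of cut $x$ has a geometric tail, uniformly in $k$ and $x$. So the two walks can be coupled until that time with probability tending to one as $k\to\infty$, uniformly in $x$.

Since $|\sigma(x)|\le\delta$, we can therefore fix $k$ so large that recurrence implies $\E[\sigma(x)]\le-1$ for all $x>N$. As $\delta>1$, this contradicts Lemma~\ref{le:crit}. By the same lemma, ORRW on $\Z\times\Gamma$ is almost surely transient.
\end{proof}

\section{Appendix}
We used Freedman's inequality \cite{Fre75} in its continuous time form \cite[Appendix B]{SW86}.

\begin{theorem}[Freedman's inequality]\label{th:freed}
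Let $\cM$ be a local martingale with $\cM_0=0$ and jumps of modulus at most $1$. For $u,q>0$,
\[
\P\big(|\cM_t|\ge u\text{ and }\langle\cM\rangle_t\le q\text{ for some }t\big)\le2\exp\Big\{-\frac{u^2}{2(q+u)}\Big\}.
\]
\end{theorem}

We also used two standard facts on finite networks. See \cite[Chapter 2]{LP16} for background.

\begin{lemma}\label{le:net}
a) Let $g$ be the voltage with prescribed values on a nonempty set and prescribed injected currents elsewhere. If a bundle $\beta$ joins $z$ and $z'$, then $|\partial g(w)/\partial\log c_\beta|\le|g(z)-g(z')|$ for every vertex $w$.

\noindent b) If $g$ is the voltage of a unit current, then $\min_Ug-\max_{U'}g$ is at most the effective resistance between the sets $U$ and $U'$.
\end{lemma}
\begin{proof}
a) Differentiating Kirchhoff's law gives $\partial g/\partial c_\beta=-(g(z)-g(z'))u$. Here $u$ is the voltage of a unit current from $z$ to $z'$, with the prescribed set wired and grounded. By the maximum principle, $|u|\le u(z)-u(z')\le1/c_\beta$.

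b) Suppose that the difference is $y>0$. Truncate $g$ to the interval $[\max_{U'}g,\min_Ug]$, and call the result $\hat g$. The energy of $\hat g$ is at most its Dirichlet product with $g$, which equals $y$. By Dirichlet's principle, this energy is at least $y^2$ divided by the effective resistance.
\end{proof}

\end{document}
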